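\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
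\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Simply connected toroidal compactifications]
{Simply connected toroidal compactifications of ball quotients in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We exhibit, for every $n$, a complex hyperbolic $n$-manifold of
  finite volume whose smooth toroidal compactification is simply
  connected. Its fundamental group is the principal congruence
  subgroup of level $\sqrt{-7}$ in the Picard modular group of
  $\bbQ(\sqrt{-7})$. We show that this torsion-free lattice of real
  rank one is the normal closure of a single transvection.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S:Introduction}

This paper answers the following question: can the smooth toroidal
compactification of a complex hyperbolic $n$-manifold be simply
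connected? We show that it can, for every $n$. Let $\OO$ be the ring
of integers of $\bbQ(\sqrt{-7})$, and let $\Gamma_n$ be the group of
matrices in $\U(n,1;\OO)$ that are congruent to the identity modulo
$\sqrt{-7}$. This group acts freely on the complex ball $\bbB^n$. The
quotient is the complement of finitely many disjoint abelian divisors
in a smooth projective variety $X_n$. Our main result, Theorem
\ref{T:main}, is that $X_n$ is simply connected and, more precisely,
that $\Gamma_n$ is the normal closure in $\U(n,1;\OO)$ of one
transvection.

The fundamental group of a toroidal compactification is the quotient
of the lattice by the unipotent elements that become contractible at
the boundary \cite{KS}. In higher rank, such quotients can be computed
by the methods of the congruence subgroup problem. For example, for
$g\geq 2$ a principal congruence subgroup of
$\operatorname{Sp}_{2g}(\bbZ)$ is the normal closure of a
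transvection \cite{Mennicke,BMS}. Ball quotients usually behave in the
opposite way: after passing to a finite cover, the compactification is
aspherical \cite{HS}. The small two-dimensional examples of
\cite{Hirzebruch,DS1} are birational to abelian or bielliptic surfaces,
so their fundamental groups are infinite too. It had even been claimed
that the first Betti number of a compactified ball quotient surface is
always positive. Di Cerbo and Stover \cite{DS2} refuted this with a
computer example, and raised the question whether K3 or Enriques
surfaces occur. For $n\geq 3$ much is known about the canonical bundle
and about rational curves \cite{BT,MY}, but we have found no simply
connected example in the literature.

Generators for Picard modular groups are usually obtained from a
fundamental domain or a height reduction, as in \cite{Allcock,Deraux}.
These methods rest on covering estimates that are available only in
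small dimensions. We proceed instead by induction on $n$, starting from
the surface $X_2$, which turns out to be birational to a K3 surface.
The substance of the paper is the passage to all $n\geq 3$.

The induction uses the action of $\Gamma_n$ on the graph $\GG_n$ whose
vertices are the integral unit vectors, up to sign, and whose edges are
the orthogonal pairs. The vertex stabilizers are copies of
$\Gamma_{n-1}$. If $\GG_n$ is connected, then what is left of
$\Gamma_n$ after killing these stabilizers is a quotient of the
fundamental group of the orbit graph, and the orbit graph is a finite
geometry over $\bbF_7$. So the main task is to prove that $\GG_n$ is
connected (Theorem \ref{T:connected}). For $n=3$ we deduce this from a
Lefschetz theorem. For larger $n$, we first join two unit vectors
through vectors whose norms are powers of $2$, and then lower the
exponents one at a time. The second step uses the fact that $2$ splits
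in $\OO$. No computer calculation is involved.

\vspace{0.1in}

\noindent{\bf Organization of the paper.} The arithmetic that we need is
collected in \S\ref{S:Arithmetic}, and the geometry of cusps and
mirrors in \S\ref{S:Toroidal}. The curve $X_1$ and the surface $X_2$ are
identified in \S\ref{S:Low}.

In \S\ref{S:Criterion}, the numerical invariants of $X_2$ are turned into
a criterion for a subgraph of $\GG_3$ to be connected. The descent
that proves the connectedness of $\GG_n$ occupies \S\ref{S:Graph}, and
the finite orbit graphs are studied in \S\ref{S:Finite}.

The main theorem is proved in \S\ref{S:Main}. Some consequences are
given in \S\ref{S:Applications}, and in \S\ref{S:HS} we compare it with
the theorem of Hummel and Schroeder.

\section{Some arithmetic of Hermitian lattices}\label{S:Arithmetic}

\noindent{\bf Notation.} We write $\theta=\sqrt{-7}$,
$\tau=(1+\theta)/2$ and $\OO=\bbZ[\tau]$. The ring $\OO$ is a principal
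ideal domain with units $\pm1$, and
  $$\tau+\bar\tau=1,\qquad \tau\bar\tau=2,\qquad
    \OO/\tau=\bbF_2,\qquad \OO/\theta=\bbF_7.$$

\vspace{0.1in}

A {\bf lattice} is a free $\OO$-module of finite rank with a
nondegenerate $\OO$-valued Hermitian form $\ip{\ }{\ }$, linear in the
first variable. It is {\bf Lorentzian} if its signature is $(m,1)$ with
$m\geq1$. The {\bf norm} of a vector $x$ is $\ip xx$. Vectors of norm
$1$ are {\bf unit vectors}, and nonzero vectors of norm $0$ are {\bf null}.
We use the same words for vectors in a space over $\bbF_7$ with a
symmetric bilinear form.

Let $L_n$ be the lattice with orthogonal basis $e_0,e_1,\dots,e_n$,
where $e_0$ has norm $-1$ and the other $e_i$ have norm $1$. Let $G_n$
be its isometry group. We regard $L_{n-1}$ as a sublattice of $L_n$, and
$G_{n-1}$ as the stabilizer of $e_n$ in $G_n$. Conjugation is trivial modulo
$\theta$, so $V_n=L_n/\theta L_n$ carries a nondegenerate symmetric
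bilinear form over $\bbF_7$. The image in $V_n$ of $x\in L_n$ is denoted by
$[x]$, and we set
  $$\Gamma_n=\ker\big(G_n\to\Or(V_n)\big).$$

\subsection{Review of strong approximation}\label{SS:SA}

Let $M$ be a Lorentzian lattice, and let $H$ be the special unitary
group of $M\otimes\bbQ$. The strong approximation theorem
(\cite{PR}, Theorem 7.12) says that, if $H(\bbQ_q)$ is noncompact at a
place $q$, then $H(\bbQ)$ is dense in the restricted product of the
groups $H(\bbQ_p)$ over all places $p\neq q$. It applies to $q=\infty$.
It also applies to $q=2$, since $H(\bbQ_2)$ is a special linear group.
The next two lemmas are standard consequences of the case $q=\infty$.

\begin{lem}\label{L:unique}
  Let $n\geq1$.
  \begin{itemize}
   \item[$\mathbf{i.}$] Every unimodular Lorentzian lattice of rank
     $n+1$ is isometric to $L_n$.
   \item[$\mathbf{ii.}$] The maps $G_n\to\Or(V_n)$ and
     $\Gamma_n\to\GL(L_n/\tau L_n)$ are surjective.
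  \end{itemize}
\end{lem}

\begin{proof}[Proof of Part $(\mathbf{i})$]
  Such a lattice $M$ has determinant $-1$. Hermitian spaces over
  $\bbQ(\theta)$ are classified by signature and determinant, so we may
  assume that $M\otimes\bbQ=L_n\otimes\bbQ$. The only ramified prime is
  odd, so at each prime two unimodular lattices in the same space are
  isometric \cite{Jacobowitz}. Hence $M=gL_n$ for a finite adelic unitary
  transformation $g$.

  By Hilbert's Theorem 90 and class number one,
  $\det g=(a/\bar a)(u/\bar u)$, where $a\in\bbQ(\theta)^*$ and $u$ is a
  unit idele. Multiply $g$ on the right by
  $\operatorname{diag}(1,\dots,1,\bar u/u)$ and on the left by
  $\operatorname{diag}(1,\dots,1,\bar a/a)$. This replaces $M$ by an
  isometric lattice and makes $\det g=1$. By strong approximation, $g$
  can now be taken to be rational.

  \vspace{0.1in}
  \noindent{\em Proof of Part} ($\mathbf{ii}$). The group $\Or(V_n)$ is
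  generated by reflections, and the reflection in $[x]$ lifts to the
  reflection of order two in $x$, acting on $L_n\otimes\bbZ_7$. So
  $\SU(L_n\otimes\bbZ_7)$ maps onto $\SO(V_n)$. Also,
  $\SU(L_n\otimes\bbZ_2)\cong\SL_{n+1}(\bbZ_2)$ maps onto
  $\GL(L_n/\tau L_n)=\SL_{n+1}(\bbF_2)$. By strong approximation,
  $\SU(L_n)$ maps onto the product of these two finite groups.
  Finally, $G_n$ contains the reflection in $e_1$, which has
  determinant $-1$.
\end{proof}

\begin{lem}\label{L:represent}
  Let $L$ be a unimodular Lorentzian lattice of rank $r$, and let
  $w\colon L\to\OO/\tau$ be an $\OO$-linear map.
  \begin{itemize}
   \item[$\mathbf{i.}$] There is a unit vector in $\ker w$.
   \item[$\mathbf{ii.}$] If $r\geq4$ and $y\in L\otimes\bbQ$ has positive
     norm, there is a unit vector in $\ker w$ orthogonal to $y$.
  \end{itemize}
\end{lem}

\begin{proof}
  Let $M$ be $\ker w$ in the first case and $\ker w\cap y^\perp$ in the
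  second. It is a Lorentzian lattice. For a prime ideal $\pp$ of $\OO$,
  let $c_\pp$ be the codimension of the image of $M$ in $L/\pp L$. The
  form pairs $L/\pp L$ perfectly with $L/\bar\pp L$. Therefore the Gram
  matrix of $M$ has rank at least $r-c_\pp-c_{\bar\pp}$ modulo $\pp$.
  In the first case $c_{(\tau)}\leq1$ and all other $c_\pp$ are $0$. In
  the second case $c_{(\tau)}\leq2$ and all other $c_\pp$ are $1$. In both
  cases the rank is at least $1$ at the primes above $2$, and at least $2$
  at all other primes.

  It follows that $M\otimes\bbZ_p$ contains a unit vector for every $p$.
  Indeed, for $p\neq7$, a form that is nonzero modulo $p$ takes a unit
  value, and every unit of $\bbZ_p$ is a norm. For $p=7$, a quadratic
  form of rank at least $2$ over $\bbF_7$ represents $1$, and the elements of
  $1+7\bbZ_7$ are squares.

  By the Hasse--Minkowski theorem there is a unit vector
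  $x\in M\otimes\bbQ$. It lies in $M\otimes\bbZ_p$ for almost all $p$.
  Since $M$ has rank at least $2$, each $\SU(M\otimes\bbQ_p)$ is transitive
  on unit vectors. Strong approximation gives
  $g\in\SU(M\otimes\bbQ)$ with $gx\in M\otimes\bbZ_p$ for all $p$, that is,
  with $gx\in M$.
\end{proof}

\subsection{The congruence subgroup}\label{SS:congruence}

The group $\Gamma_n$ is neat. To see this, note that the eigenvalues of an
element of $\Gamma_n$ generate a group of numbers of the form
$1+\theta\alpha$, with $\alpha$ an algebraic integer. If this group
contained a root of unity $\zeta$ of prime order, that order would be $7$.
But then $\zeta-1$ has $7$-adic valuation $1/6$, while $\theta$ has
valuation $1/2$. In particular, $\Gamma_n$ is torsion-free, lies in
$\SU(L_n)$, and embeds in $\PU(n,1)$.

\begin{defn}\label{D:transvection}
  For a primitive null vector $v\in L_n$, the {\bf transvection}
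  $t_v\in\Gamma_n$ is given by
     $$t_v(x)=x+\theta\ip xv v.$$
  We write $t$ for $t_{e_0+e_1}$, and $N_n$ for the normal closure of $t$
  in $G_n$.
\end{defn}

Thus $N_{n-1}\subseteq N_n\subseteq\Gamma_n$. Our goal is to prove that
$N_n=\Gamma_n$.

Given a primitive null vector $v$, choose $u\in L_n$ with $\ip vu=1$. Then
$v'=u-\tau\ip uu v$ is null and $\ip v{v'}=1$. If $n=1$, the vectors $v,v'$
form a basis. If $n=2$, their orthogonal complement is spanned by a unit
vector $e$, and we call $v,e,v'$ a {\bf cusp basis}. So, for $n=1,2$, the
group $G_n$ is transitive on primitive null vectors, and $N_n$ contains
every $t_v$.

In a cusp basis, the stabilizer of $v$ in $G_2$ is generated by the
reflection in $e$ and the maps
\begin{equation}\label{E:T}
  T(\mu,s)\colon\quad v\mapsto v,\quad e\mapsto e-\bar\mu v,\quad
  v'\mapsto v'+\mu e+sv,
\end{equation}
where $\mu,s\in\OO$ and $s+\bar s+\mu\bar\mu=0$. Every $\mu\in\OO$ occurs,
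as one may take $s=-\tau\mu\bar\mu$.

\begin{lem}\label{L:orbits}
  Reduction modulo $\theta$ induces the following bijections:
  \begin{itemize}
   \item[$\mathbf{i.}$] for $n\geq1$, from the $\Gamma_n$-orbits of unit
     vectors of $L_n$ to the unit vectors of $V_n$;
   \item[$\mathbf{ii.}$] from the $\Gamma_2$-orbits of primitive null
     vectors of $L_2$ to the null vectors of $V_2$.
  \end{itemize}
\end{lem}

\begin{proof}
  The orthogonal complement of a unit vector of $L_n$ is unimodular. It is
  isometric to $L_{n-1}$, by Lemma \ref{L:unique} if $n\geq2$ and trivially
  if $n=1$. So, in both cases, $G_n$ is transitive on the integral vectors
  in question. By Witt's theorem, $\Or(V_n)=G_n/\Gamma_n$ is transitive on
  the corresponding vectors of $V_n$. It remains to check that the stabilizer
  of an integral vector maps onto the stabilizer of its reduction.

  In the first case this is the surjectivity of
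  $G_{n-1}\to\Or(V_{n-1})$, which is clear for $n=1$ and is Lemma
  \ref{L:unique} otherwise. In the second case the stabilizer of $[v]$ has
  order $14$, and it is generated by the reductions of the reflection in $e$
  and of the maps (\ref{E:T}).
\end{proof}

We record some numbers. The space $V_1$ is a hyperbolic plane. It has $6$
unit vectors and $12$ null vectors. The space $V_2$ has $56$ unit vectors
and $48$ null vectors, which lie on $8$ lines. The group
$\Or(V_2)\cong\{\pm1\}\times\PGL_2(\bbF_7)$ has order $672$.

\section{Ball quotients and their mirrors}\label{S:Toroidal}

\subsection{Review of toroidal compactifications}\label{SS:toroidal}

Let $\bbB^n$ be the space of negative lines in
$L_n\otimes_{\OO}\bbC$, and let $Y_n=\Gamma_n\bs\bbB^n$. This is a complex
hyperbolic manifold of finite volume. Its cusps correspond to the
$\Gamma_n$-orbits of pairs $\pm v$ of primitive null vectors.

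Since $\Gamma_n$ is neat, a neighborhood of the cusp $\pm v$ is a bundle of
punctured discs over an abelian variety of dimension $n-1$. The fundamental
group of a fiber is the group of all elements of $\Gamma_n$ of the form
$x\mapsto x+s\ip xv v$. Here $s$ runs through the purely imaginary elements
of $\OO$, that is, through $\theta\bbZ$, so this group is generated by $t_v$.
Filling in the punctures gives the {\bf toroidal compactification} $X_n$.
It is a smooth projective variety, and the boundary
$D=X_n\setminus Y_n$ is a disjoint union of abelian varieties
\cite{AMRT}. By van Kampen's theorem,
\begin{equation}\label{E:pi1}
   \pi_1(X_n)\cong\Gamma_n\big/
     \langle\, t_v\mid v\in L_n \text{ primitive and null}\,\rangle.
\end{equation}

Let $\omega$ be the tautological line bundle on $\bbB^n$, and let $\eta$ be
its invariant Chern form. Both descend to the quotients of the ball, and
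both are compatible with restriction to sub-balls. The canonical bundle of
$Y_n$ is $\omega^{n+1}$. By \cite{Mumford}, $\omega$ has a canonical extension
to the toroidal compactification, with $(n+1)\omega=K+D$, and intersection
numbers of this extension are computed by integrating powers of $\eta$.
The Gauss--Bonnet formula reads
\begin{equation}\label{E:GB}
   \chi(Y_1)=-2\int_{Y_1}\eta,\qquad \chi(Y_2)=3\int_{Y_2}\eta^2.
\end{equation}

\subsection{Mirrors}\label{SS:mirrors}

The {\bf mirror} of a unit vector $e\in L_n$ is the sub-ball
$\bbB_e\cong\bbB^{n-1}$ of negative lines orthogonal to $e$. The mirrors form
a locally finite family. Two distinct mirrors $\bbB_e$ and $\bbB_f$ meet if
and only if $e$ and $f$ span a positive definite plane. This means that
$|\ip ef|<1$, that is, $\ip ef=0$.

\begin{defn}\label{D:graph}
  The graph $\GG_n$ has as vertices the pairs $\pm e$ of unit vectors of
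  $L_n$, two vertices being joined by an edge if they are orthogonal.
\end{defn}

Thus $\GG_n$ is the intersection graph of the mirrors. We often write $e$
for the vertex $\pm e$.

If $\gamma\in\Gamma_n$, then $\ip e{\gamma e}\equiv1$ modulo $\theta$. So
either $\gamma e=e$, or $\gamma\bbB_e$ is disjoint from $\bbB_e$. It follows
that the image of a mirror in $Y_n$, or in any finite cover of $Y_n$, is an
embedded smooth divisor. The stabilizer of $\bbB_e$ in $\Gamma_n$ is
conjugate in $G_n$ to $\Gamma_{n-1}$, so the image of $\bbB_e$ in $Y_n$ is a
copy of $Y_{n-1}$.

\section{The curve $X_1$ and the surface $X_2$}\label{S:Low}

\begin{lem}\label{L:curve}
  The curve $Y_1$ is a sphere with six punctures. In particular,
  $\int_{Y_1}\eta=2$ and $\Gamma_1=N_1$.
\end{lem}

\begin{proof}
  Use a basis $v,v'$ of null vectors with $\ip v{v'}=1$. Comparing the
  adjoint of a matrix with its adjugate shows that $\SU(L_1)$ consists of the
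  matrices
   $$\begin{pmatrix} a& b\theta\\ c\theta& d\end{pmatrix},\qquad
     a,b,c,d\in\bbZ,\quad ad+7bc=1.$$
  The subgroup $\Gamma_1$ is given by $a\equiv d\equiv1$ modulo $7$.
  Conjugation by $\operatorname{diag}(1,\theta)$ identifies it with the
  classical modular group $\Gamma_1(7)$, which has genus zero and six cusps.
  Now use (\ref{E:GB}) and (\ref{E:pi1}).
\end{proof}

The group $\Gamma_2$ appears in \cite{Deraux} as a torsion-free subgroup of
index $336$ in $G_2/\pm1$. We identify its compactification by means of the
modular curves that it contains, as is done for Hilbert modular surfaces in
\cite{HV}.

\begin{prop}\label{P:surface}
  We have the following:
  \begin{itemize}
   \item[$\mathbf{i.}$] $\int_{Y_2}\eta^2=16$. The mirrors project to $28$
     curves in $Y_2$, and the integral of $\eta$ over each of them is $2$.
   \item[$\mathbf{ii.}$] The surface $X_2$ is birational to a K3 surface. In
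     particular, it is simply connected, and $\Gamma_2=N_2$.
  \end{itemize}
\end{prop}

\begin{proof}[Proof of Part $(\mathbf{i})$]
  By Holzapfel's volume formula for Picard modular surfaces
  \cite{Holzapfel}, the orbifold Euler number of $(G_2/\pm1)\bs\bbB^2$ is
     $$\frac{7^{5/2}}{32\pi^3}\,L(3,\chi_{-7})=\frac17,$$
  where $\chi_{-7}$ is the quadratic character of $\bbQ(\theta)$. Hence
  $\chi(Y_2)=336/7=48$, and the first claim follows from (\ref{E:GB}). The
  second follows from Lemmas \ref{L:orbits} and \ref{L:curve}.

  \vspace{0.1in}
  \noindent{\em Proof of Part} ($\mathbf{ii}$). By Lemma
  \ref{L:orbits}.$\mathbf{ii}$, the boundary $D$ consists of $24$ elliptic
  curves, and $G_2$ permutes them transitively. The cusp group at $v$ consists
  of the $T(\mu,s)$ with $\mu,s\in\theta\OO$. Every $\mu\in\theta\OO$ occurs,
  and the center is generated by $T(0,\theta)=t_v$. The commutator of
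  $T(\mu,s)$ and $T(\mu',s')$ is $T(0,\mu\bar\mu'-\bar\mu\mu')$. For the
  $\bbZ$-basis $\mu=\theta\tau$, $\mu'=\theta$ of $\theta\OO$, this gives
  \begin{equation}\label{E:commutator}
     [T(\theta\tau,s),T(\theta,s')]=T(0,7\theta)=t_v^7.
  \end{equation}
  The self-intersection of a boundary curve is minus the index of the
  commutator subgroup of the cusp group in its center. So it is $-7$, and
  $D^2=-168$.

  Let $K$ be the canonical divisor of $X_2$. We have $(K+D)^2=9\cdot16=144$,
  and $(K+D)\cdot D=0$ by adjunction. Hence $K^2=144-168=-24$. The topological
  Euler number of $X_2$ is $48$, so Noether's formula gives
  $\chi(\OO_{X_2})=2$. In particular $p_g\geq1$, and the minimal model of $X_2$
  has nef canonical divisor. Write $K=P+F$, where $P$ is the pull-back of that
  divisor and $F$ is effective.

  Let $R_1,\dots,R_{28}$ be the closures of the mirror curves. Near a cusp, an
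  end of a mirror curve is a fiber of the punctured disc bundle. So $R_i$ is a
  smooth rational curve with $D\cdot R_i=6$. Since $(K+D)\cdot R_i=3\cdot2=6$,
  we get $K\cdot R_i=0$ and $R_i^2=-2$ (compare \cite{DS2}, Theorem 1.1).
  The space $V_1$ has three pairs of unit vectors, so by Lemma
  \ref{L:orbits}.$\mathbf{i}$ the curve $R_i$ meets the other $R_j$ in three
  points of $Y_2$. Thus $R=\sum R_i$ satisfies $R\cdot R_i\geq1$ for all $i$.
  Hence $R$ is nef, $R^2>0$, and $K\cdot R=0$.

  Both $P\cdot R$ and $F\cdot R$ are nonnegative, so $P\cdot R=0$. As
  $P^2\geq0$, the Hodge index theorem shows that $P$ is numerically trivial. A
  minimal surface with numerically trivial canonical divisor and holomorphic
  Euler characteristic $2$ is a K3 surface, and K3 surfaces are simply
  connected \cite{BHPV}. Finally, (\ref{E:pi1}) shows that $\Gamma_2$ is
  generated by the $t_v$, all of which lie in $N_2$.
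\end{proof}

\section{A connectedness criterion in dimension three}\label{S:Criterion}

In this section we show that a set of mirrors in $\bbB^3$ which is invariant
under a subgroup of finite index has connected union, provided that each of
its members meets enough of the others.

\subsection{Review of two Lefschetz theorems}\label{SS:Lefschetz}

We use the following form of Bertini's theorem (\cite{FL}, Theorem 1.1). Let
$U$ be a smooth connected complex variety, and let $\varphi$ be a morphism from
$U$ to a projective space whose image has dimension at least $2$. Then, for a
general hyperplane $H$, the variety $\varphi^{-1}(H)$ is irreducible and
$\pi_1(\varphi^{-1}(H))\to\pi_1(U)$ is surjective.

The next lemma is a special case of results of Nori \cite{Nori}. We include
the short proof.

\begin{lem}\label{L:Nori}
  Let $C$ be a nonempty reduced curve on a smooth connected projective surface
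  $S$. Assume that $C\cdot C'>0$ for every irreducible component $C'$ of $C$.
  Then $C$ is connected, and $\pi_1(C)\to\pi_1(S)$ is surjective.
\end{lem}

\begin{proof}
  Each connected component of $C$ has positive self-intersection, so there is
  only one, by the Hodge index theorem. The divisor $C$ is nef and big. Hence,
  for large $r$, the linear system $|rC|$ defines a morphism on
  $U=S\setminus C$ with two-dimensional image. For a general $A\in|rC|$, both
  maps $\pi_1(A\cap U)\to\pi_1(U)\to\pi_1(S)$ are surjective. We may choose $A$
  so close to $rC$ that it lies in a neighborhood of $C$ which deformation
  retracts to $C$. The lemma follows.
\end{proof}

\subsection{The criterion}\label{SS:criterion}

Let $\Gamma'\subseteq\Gamma_3$ be a subgroup of finite index, and let $\Ss$ be
a nonempty $\Gamma'$-invariant set of vertices of $\GG_3$. Set
$Z=\Gamma'\bs\bbB^3$. For $e\in\Ss$, let $Z_e\subset Z$ be the image of
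$\bbB_e$. It is a covering of $Y_2$ of some finite degree $k_e$. The discs
$\bbB_e\cap\bbB_f$, where $f$ runs through all neighbors of $e$ in $\GG_3$,
project to finitely many curves in $Z_e$. We measure the area of a curve by
integrating $\eta$. By Proposition \ref{P:surface}, these curves have total
area $56k_e$, and $\int_{Z_e}\eta^2=16k_e$.

\begin{defn}\label{D:density}
  The {\bf density} $\delta(e)$ of $\Ss$ at $e$ is the proportion of this total
  area that comes from neighbors $f\in\Ss$.
\end{defn}

\begin{prop}\label{P:criterion}
  If $\delta(e)>2/7$ for every $e\in\Ss$, then the subgraph of $\GG_3$ induced
  on $\Ss$ is connected.
\end{prop}

\begin{proof}
  There are finitely many distinct divisors $Z_e$, $e\in\Ss$. They are smooth
  and meet orthogonally, by \S\ref{SS:mirrors}. At a negative line $\ell$, the
  normal space to $\bbB_e$ is $\operatorname{Hom}(\ell,\bbC e)$. The stabilizer
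  of $\bbB_e$ in $\Gamma'$ fixes $e$, so the normal bundle of $Z_e$ is
  $\omega^{-1}$.

  The Baily--Borel compactification of $Z$ is obtained by adding finitely many
  points. For a suitable $m>0$, it is embedded in a projective space by
  sections of $\omega^m$ \cite{BB}. By \S\ref{SS:toroidal}, the closure of $Z_e$
  has degree $m^2\int_{Z_e}\eta^2$ in this embedding, and the closure of each
  of the curves above has degree $m$ times its area.

  Let $S$ be a general hyperplane section. It misses the added points, so it is
  a smooth projective surface contained in $Z$. By Bertini's theorem, $S$ is
  connected, $\pi_1(S)\to\pi_1(Z)=\Gamma'$ is surjective, and the curves
  $C_e=S\cap Z_e$ are smooth and irreducible and meet transversally. Let $C$ be
  the union of the $C_e$, $e\in\Ss$. Intersection numbers on $S$ are given by
    $$C_e\cdot C_e=-\deg(\omega|_{C_e})=-16k_em,\qquad
      (C-C_e)\cdot C_e=56k_em\,\delta(e).$$
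  Therefore
    $$C\cdot C_e=8k_em\,\big(7\delta(e)-2\big)>0.$$
  By Lemma \ref{L:Nori}, $C$ is connected and $\pi_1(C)\to\Gamma'$ is
  surjective. So the preimage of $C$ in $\bbB^3$ is connected. This preimage is
  contained in $\bigcup_{e\in\Ss}\bbB_e$ and meets every $\bbB_e$, $e\in\Ss$.
  Hence the union of these mirrors is connected. They form a locally finite
  family of closed sets, so their intersection graph is connected too.
\end{proof}

\section{Connectedness of the graph of unit vectors}\label{S:Graph}

For the induction to work, we need a statement slightly stronger than the
connectedness of $\GG_n$. Let $L$ be a unimodular Lorentzian lattice, and let
$w\colon L\to\OO/\tau$ be an $\OO$-linear map, possibly zero. We denote by
$\GG(L,w)$ the orthogonality graph of the unit vectors of $\ker w$, taken up to
sign. It is nonempty by Lemma \ref{L:represent}.$\mathbf{i}$, and
$\GG(L_n,0)=\GG_n$. Consider the following statement.

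\begin{itemize}
  \item[$\mathbf{P}_n$.] For every $w$, the graph $\GG(L_n,w)$ is connected.
\end{itemize}

\noindent By Lemma \ref{L:unique}, $\mathbf{P}_n$ applies to every unimodular
Lorentzian lattice of rank $n+1$.

\begin{lem}\label{L:base}
  The statement $\mathbf{P}_3$ is true.
\end{lem}

\begin{proof}
  We apply Proposition \ref{P:criterion}, taking for $\Gamma'$ the kernel of
  $\Gamma_3\to\GL(L_3/\tau L_3)$ and for $\Ss$ the vertex set of $\GG(L_3,w)$.
  Fix $e\in\Ss$ and identify $L_3\cap e^\perp$ with $L_2$. By Lemma
  \ref{L:unique}.$\mathbf{ii}$, the covering $Z_e\to Y_2$ is Galois with group
  $\GL(L_2/\tau L_2)$.

  To the curve in $Z_e$ defined by a unit vector $f\in L_2$, assign the class of
  $f$ in $L_2/\tau L_2\cong\bbF_2^3$. This class is well defined and nonzero.
  The Galois group preserves areas and is transitive on the seven nonzero
  classes. So each class accounts for one seventh of the total area. The map $w$
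  vanishes on either three or seven of these classes. Thus $\delta(e)$ is $3/7$
  or $1$.
\end{proof}

The next lemma is the key step. The lattice $L'$ in its proof is obtained by a
variant of Kneser's construction of neighbors \cite{Kneser}.

\begin{lem}\label{L:descent}
  Let $n\geq4$, and assume $\mathbf{P}_{n-1}$. Then $\GG_n$ is connected.
\end{lem}

\begin{proof}
  Call two vectors of positive norm {\em adjacent} if they span a positive
  definite plane. This depends only on the lines they span. Orthogonal vectors
  of positive norm are adjacent, and adjacent unit vectors of $L_n$ are
  orthogonal. Let $\Sigma$ be the set of primitive vectors of $L_n$ whose norm is
  $2^k$ for some $k\geq0$. Any vector of $L_n$ of norm $2^k$ is a multiple of an
  element of $\Sigma$ of norm at most $2^k$. A {\em chain} is a finite sequence
  in $\Sigma$ whose consecutive terms are adjacent.

  \vspace{0.1in}
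  \noindent{\em Step 1. Any two unit vectors $e,e'\in L_n$ are joined by a
  chain.} There is a vector of norm $1$ in $L_n\otimes_\OO\bbC$ orthogonal to
  both $e$ and $e'$. So the complex vectors of norm $1$ that are adjacent to
  both form a nonempty open subset of the orbit $\SU(n,1)e$. By strong
  approximation with $q=2$, the group $\SU(L_n[1/2])$ is dense in $\SU(n,1)$.
  Hence this open set contains a vector of $L_n[1/2]$. A suitable multiple $x$ of
  that vector lies in $\Sigma$, and $e,x,e'$ is a chain.

  \vspace{0.1in}
  \noindent{\em Step 2. Let $y,x,y'$ be a chain in which $x$ has norm $2^k$,
  $k\geq1$. Then $y$ and $y'$ are joined by a chain whose interior terms have
  norm less than $2^k$.} Let $M=L_n\cap x^\perp$, a Lorentzian lattice of rank
  $n$, and let $M^\#$ be its dual. Since $L_n$ is unimodular and $x$ is
  primitive, the orthogonal projections give isomorphisms
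    $$M^\#/M\cong L_n/(M\oplus\OO x)\cong\OO/2^k
       \cong\OO/\tau^k\oplus\OO/\bar\tau^k.$$
  In particular, $|\det M|=2^k$. Let $L'\subset M^\#$ be the preimage of the
  summand $\OO/\tau^k$. For $a,b\in L'$ we have $\tau^ka\in M$ and
  $\tau^kb\in M$. So both $\tau^k\ip ab$ and $\bar\tau^k\ip ab$ are in $\OO$. As
  $\tau$ and $\bar\tau$ are coprime, $\ip ab\in\OO$. The index of $M$ in $L'$ is
  $2^k$, so $|\det L'|=1$. Thus $L'$ is a unimodular Lorentzian lattice of rank
  $n$.

  Let $w$ be the composition
    $$L'\to L'/M\cong\OO/\tau^k\to\OO/\tau.$$
  Then $\tau^{k-1}\ker w\subseteq M$. Therefore, for every unit vector
  $f\in\ker w$, the vector $\tau^{k-1}f$ lies in $L_n$ and has norm $2^{k-1}$.
  So $f$ is proportional to an element of $\Sigma$ of norm less than $2^k$.

  Since $y$ is adjacent to $x$, its projection to $x^\perp$ has positive norm.
  The rank of $L'$ is at least $4$, so Lemma \ref{L:represent}.$\mathbf{ii}$
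  gives a unit vector $f\in\ker w$ orthogonal to this projection, and hence to
  $y$. In the same way we find a unit vector $f'\in\ker w$ orthogonal to $y'$.
  By $\mathbf{P}_{n-1}$, there is a path $f,\dots,f'$ in $\GG(L',w)$. After
  rescaling its terms, $y,f,\dots,f',y'$ is the required chain.

  \vspace{0.1in}
  Now start with the chain of Step 1. As long as the chain has a term of norm
  greater than $1$, apply Step 2 to a term of largest norm. Each application
  lowers either the largest norm or the number of terms that attain it. We
  arrive at a chain of unit vectors from $e$ to $e'$, which is a path in
  $\GG_n$.
\end{proof}

\begin{thm}\label{T:connected}
  The statement $\mathbf{P}_n$ is true for every $n\geq3$. In particular,
  $\GG_n$ is connected.
\end{thm}

\begin{proof}
  By Lemma \ref{L:base}, we may assume that $n\geq4$ and that
  $\mathbf{P}_{n-1}$ holds. Let $f$ and $f'$ be vertices of $\GG(L_n,w)$. By
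  Lemma \ref{L:descent}, there is a path $f=f_0,f_1,\dots,f_r=f'$ in $\GG_n$.
  Let $\mathcal{H}_i$ be the subgraph of $\GG(L_n,w)$ induced on the vertices
  orthogonal to $f_i$. It is nonempty and connected, by $\mathbf{P}_{n-1}$
  applied to $L_n\cap f_i^\perp$. The lattice
  $L_n\cap f_i^\perp\cap f_{i+1}^\perp$ is unimodular and Lorentzian. So
  $\mathcal{H}_i$ and $\mathcal{H}_{i+1}$ have a common vertex, by Lemma
  \ref{L:represent}.$\mathbf{i}$. Finally, $f$ is joined to every vertex of
  $\mathcal{H}_0$, and $f'$ to every vertex of $\mathcal{H}_r$.
\end{proof}

\section{Orthogonality graphs over $\bbF_7$}\label{S:Finite}

Let $W$ be a finite-dimensional vector space over $\bbF_7$ with a symmetric
bilinear form, possibly degenerate. By the {\em rank} of $W$ we mean the rank
of the form. If the rank is at least $2$, then $W$ contains a unit vector. Let
$\Delta(W)$ be the orthogonality graph of the unit vectors of $W$, taken up to
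sign, and let $\Delta_n=\Delta(V_n)$. The arguments of this section are of a
kind familiar from Phan theory; see \cite{Gramlich}.

\begin{lem}\label{L:finiteconnected}
  If $W$ has rank at least $3$, then $\Delta(W)$ is connected.
\end{lem}

\begin{proof}
  Suppose first that $W$ is nondegenerate of dimension $3$. Every vertex has a
  neighbor. The group $\SO(W)\cong\PGL_2(\bbF_7)$ is transitive on vertices, and
  the stabilizer of a vertex $x$ is isomorphic to $\Or(x^\perp)$. This is a
  dihedral group of order $12$ or $16$, and such subgroups of $\PGL_2(\bbF_7)$
  are maximal \cite{Atlas}. The stabilizer of the component of $x$ is strictly
  larger, so it is the whole group. Hence there is only one component.

  If $W$ is nondegenerate of larger dimension, any two distinct vertices $x,y$
  lie in a nondegenerate subspace of dimension $3$. Indeed, the projection of
  $y$ to $x^\perp$ lies in a nondegenerate plane of $x^\perp$. So the first case
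  applies.

  In general, let $W'$ be a complement to the radical. Then $\Delta(W')$ is
  connected, and every vertex of $\Delta(W)$ has a neighbor in $\Delta(W')$.
\end{proof}

\begin{prop}\label{P:triangles}
  For $n\geq4$, the graph $\Delta_n$ becomes simply connected when a $2$-cell is
  attached along each triangle.
\end{prop}

\begin{proof}
  For distinct vertices $a,b$, the space $W=a^\perp\cap b^\perp$ is a hyperplane
  in $a^\perp\cong V_{n-1}$. So it has rank at least $n-2\geq2$, and $a,b$ have a
  common neighbor. Thus $\Delta_n$ has diameter at most $2$, and it is enough to
  contract cycles of length $4$ and $5$.

  \vspace{0.1in}
  \noindent{\em Cycles of length $4$.} Let $a,x,b,y$ be such a cycle, so that
  $x,y\in W$. A path from $x$ to $y$ in $\Delta(W)$ divides the cycle into
  triangles with apex $a$ or $b$. By Lemma \ref{L:finiteconnected}, such a path
  exists if $n\geq5$, or if the plane spanned by $a,b$ is nondegenerate. By
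  symmetry, we may now assume that $n=4$ and that the planes spanned by $a,b$
  and by $x,y$ are both degenerate.

  The space $a^\perp\cong V_3$ is the orthogonal sum of a hyperbolic plane and
  the plane $\Pi$ with quadratic form $X^2+Y^2$, which is anisotropic over
  $\bbF_7$. The hyperplane $W\subset a^\perp$ is orthogonal to a null vector of
  $a^\perp$, so $W$ modulo its radical is isometric to $\Pi$. The plane spanned
  by $x,y$ contains a null vector, which must lie in the radical of $W$. Hence
  $x$ and $y$ have the same image in $\Pi$, up to sign. As $\Pi$ has determinant
  $1$, each of its unit vectors is orthogonal to another one. So $x$ and $y$
  have a common neighbor in $\Delta(W)$.

  \vspace{0.1in}
  \noindent{\em Cycles of length $5$.} Let $a,b,c,d,e$ be such a cycle. A vertex
  $x$ orthogonal to $a$, $c$ and $d$ divides it into a triangle and two closed
  paths of length $4$. To find $x$, let $a_0$ be the projection of $a$ to
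  $c^\perp\cap d^\perp\cong V_{n-2}$. We need a unit vector of $V_{n-2}$
  orthogonal to $a_0$. The orthogonal complement of $a_0$ in $V_{n-2}$ has rank
  at least $2$, unless $n=4$ and $a_0$ is null. In that case we may assume, by
  Witt's theorem, that $a_0=[e_0+e_1]\in V_2$, and we take $x=[e_2]$.
\end{proof}

\section{Fundamental group of the toroidal compactification}\label{S:Main}

When a group acts on a connected complex, its quotient by the elements with
fixed points is a quotient of the fundamental group of the orbit space. This
principle goes back to Armstrong \cite{Armstrong}; for spaces that are not
simply connected see the exact sequence in \cite{Noohi}, \S9. We need it in the
following explicit form.

\begin{lem}\label{L:covering}
  Let $n\geq3$, and assume that $\Gamma_{n-1}=N_{n-1}$. Set
  $\Omega=N_n\bs\GG_n$. Then reduction modulo $\theta$ defines a covering map of
  graphs $p\colon\Omega\to\Delta_n$. The group $\Gamma_n/N_n$ acts by deck
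  transformations, simply transitively on each fiber. Every lift of a triangle
  of $\Delta_n$ is closed.
\end{lem}

\begin{proof}
  The ends of an edge of $\GG_n$ have different reductions, so $\Gamma_n$
  inverts no edge. The stabilizer in $\Gamma_n$ of a vertex $e$ is conjugate in
  $G_n$ to $\Gamma_{n-1}=N_{n-1}$. Hence it is contained in $N_n$, and
  $\Gamma_n/N_n$ acts freely on $\Omega$. By Lemma \ref{L:orbits}.$\mathbf{i}$,
  the map $p$ is surjective on vertices, and its fibers are the orbits of this
  action.

  The edges of $\Omega$ at the image of $e$ correspond to the orbits of the
  stabilizer of $e$ on the neighbors of $e$. By Lemma
  \ref{L:orbits}.$\mathbf{i}$, applied to $L_n\cap e^\perp\cong L_{n-1}$, these
  correspond bijectively to the neighbors of $[e]$ in $\Delta_n$. So $p$ is a
  covering map.

  By Witt's theorem and Lemma \ref{L:unique}.$\mathbf{ii}$, every triangle of
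  $\Delta_n$ is the reduction of a triangle $ge_1,ge_2,ge_3$ with $g\in G_n$.
  So it has one closed lift, and all other lifts are translates of that one.
\end{proof}

Proposition \ref{P:triangles} does not cover $\Delta_3$. In that case we make a
second use of the criterion of \S\ref{S:Criterion}.

\begin{prop}\label{P:three}
  We have $\Gamma_3=N_3$.
\end{prop}

\begin{proof}
  Lemma \ref{L:covering} applies, by Proposition \ref{P:surface}. Write
  $a=e_3$, so that $L_3=L_2\oplus\OO a$. Let $\mathcal{A}$ be the following set
  of vertices of $\GG_3$:
   $$a;\qquad x,\ \text{ for unit vectors } x\in L_2;\qquad
     a+u,\ \text{ for primitive null } u\in L_2.$$
  It is invariant under $G_2$. Let $\Theta$ be the subgraph of $\Delta_3$ induced
  on the reductions of the elements of $\mathcal{A}$. By Lemma \ref{L:orbits},
  its vertices are $[a]$, the $28$ vertices of $\Delta_2$, and the $48$ vertices
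  obtained by adding a null vector of $V_2$ to $[a]$.

  \vspace{0.1in}
  \noindent{\em The covering $p$ has a section over $\Theta$.} By Lemma
  \ref{L:orbits}, two elements of $\mathcal{A}$ with the same reduction are
  equivalent under $\Gamma_2\subseteq N_3$. So the image of $\mathcal{A}$ in
  $\Omega$ contains exactly one vertex over each vertex of $\Theta$. It remains
  to show that every edge of $\Theta$ is the reduction of an edge of $\GG_3$ with
  both ends in $\mathcal{A}$. There are four kinds of edges in $\Theta$:
  \begin{itemize}
    \item from $[a]$ to $[x]$;
    \item from $[x]$ to $[x']$, where $\ip{[x]}{[x']}=0$;
    \item from $[x]$ to $[a+u]$, where $\ip{[x]}{[u]}=0$;
    \item from $[a+u]$ to $[a+u']$, where $\ip{[u]}{[u']}=-1$.
  \end{itemize}
  By Witt's theorem, $\Or(V_2)$ is transitive on the edges of each kind, and
  $G_2$ maps onto $\Or(V_2)$. So it suffices to lift one edge of each kind. If
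  $v,e,v'$ is a cusp basis of $L_2$, such lifts are given by the orthogonal
  pairs
    $$(a,e),\qquad (e_1,e_2),\qquad (e,a+v),\qquad (a+v,a-v').$$

  \vspace{0.1in}
  \noindent{\em The graph $p^{-1}(\Theta)$ is connected.} We compute the degrees
  in $\Theta$. The vertex $[a]$ has degree $28$. A vertex $[x]$ has degree
  $1+3+12=16$, because its orthogonal complement in $V_2$ is a hyperbolic plane.
  The vertex $[a+v]$ is joined to the seven vertices $[e+cv]$, $c=0,\dots,6$. It
  is also joined to one vertex $[a+u']$ for each of the seven null lines of
  $V_2$ other than $\bbF_7[v]$. So it has degree $14$, and so does every vertex
  $[a+u]$.

  Let $\Ss$ be the set of all vertices of $\GG_3$ whose reduction is in
  $\Theta$. It is invariant under $\Gamma_3$. The $28$ mirror curves of $Y_2$
  have equal areas, so the density of $\Ss$ at a vertex is the degree of its
  reduction in $\Theta$, divided by $28$. This is at least $1/2$. By Proposition
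  \ref{P:criterion}, with $\Gamma'=\Gamma_3$, the subgraph induced on $\Ss$ is
  connected. Hence so is its image $p^{-1}(\Theta)$.

  \vspace{0.1in}
  A connected covering that has a section has degree one. So $\Gamma_3/N_3$ is
  trivial.
\end{proof}

\begin{thm}\label{T:main}
  Let $n\geq1$, and let $\Gamma_n$ be the principal congruence subgroup of level
  $\sqrt{-7}$ in $G_n=\U(n,1;\OO)$.
  \begin{itemize}
   \item[$\mathbf{i.}$] The group $\Gamma_n$ is the normal closure in $G_n$ of
     the transvection $t$.
   \item[$\mathbf{ii.}$] The smooth toroidal compactification $X_n$ of the
     complex hyperbolic manifold $\Gamma_n\bs\bbB^n$ is simply connected.
  \end{itemize}
\end{thm}

\begin{proof}
  For $n\leq3$, Part ($\mathbf{i}$) is contained in Lemma \ref{L:curve} and
  Propositions \ref{P:surface} and \ref{P:three}. Let $n\geq4$, and assume that
  $\Gamma_{n-1}=N_{n-1}$. Consider the covering $p\colon\Omega\to\Delta_n$ of
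  Lemma \ref{L:covering}. Triangles lift to closed paths, so by Proposition
  \ref{P:triangles} all closed paths do. By Theorem \ref{T:connected}, $\Omega$
  is connected. Therefore $p$ has degree one, and $\Gamma_n=N_n$.

  Every conjugate of $t$ in $G_n$ is of the form $t_v$. So Part ($\mathbf{ii}$)
  follows from Part ($\mathbf{i}$) and (\ref{E:pi1}).
\end{proof}

\section{Applications}\label{S:Applications}

The first consequence restates Theorem \ref{T:main}.$\mathbf{i}$ as a
congruence property.

\begin{cor}\label{C:congruence}
  Every homomorphism from $\U(n,1;\OO)$ to a group which sends $t$ to the
  identity factors through the finite orthogonal group $\Or(V_n)$.
\end{cor}

\begin{cor}\label{C:homology}
  For every $n\geq2$, the group $\PU(n,1)$ contains a torsion-free lattice that
  is generated by unipotent elements and has finite abelianization. Indeed,
  $H_1(\Gamma_n,\bbZ)$ is a finite-dimensional vector space over $\bbF_7$.
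\end{cor}

\begin{proof}
  By (\ref{E:commutator}), $t^7$ is a commutator in
  $\Gamma_2\subseteq\Gamma_n$. Since $\Gamma_n$ is normal in $G_n$, the seventh
  power of every conjugate of $t$ is a commutator in $\Gamma_n$. These conjugates
  generate $\Gamma_n$, by Theorem \ref{T:main}. So $H_1(\Gamma_n,\bbZ)$ is killed
  by $7$. It is finitely generated because $\Gamma_n$ is an arithmetic group.
\end{proof}

\begin{cor}\label{C:ample}
  For every $n\geq6$, there is a simply connected smooth projective $n$-fold
  with ample canonical bundle which contains finitely many disjoint abelian
  divisors whose complement is uniformized by the ball.
\end{cor}

\begin{proof}
  Bakker and Tsimerman \cite{BT} have shown that the toroidal compactification
  of a neat ball quotient of dimension $n\geq6$ has ample canonical bundle.
  Apply this to $X_n$.
\end{proof}

\section{Relation with the work of Hummel and Schroeder}\label{S:HS}

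Hummel and Schroeder \cite{HS} prove that a complex hyperbolic manifold of
finite volume has a finite cover whose toroidal compactification carries a
Riemannian metric of nonpositive curvature. Theorem \ref{T:main} shows that
the passage to a cover is necessary in every dimension: without it, the whole
fundamental group can die.

In the other direction, their theorem shows that Theorem
\ref{T:main}.$\mathbf{i}$ has no analogue for all levels, in contrast with the
results of \cite{Mennicke,BMS} in higher rank. Let $\Gamma'\subseteq\Gamma_n$
be a subgroup of finite index whose toroidal compactification $X'$ is
aspherical. Choose $m>0$ such that all conjugates of $t^m$ in $G_n$ lie in
$\Gamma'$. These conjugates are in the kernel of the surjection
$\Gamma'\to\pi_1(X')$, and $\pi_1(X')$ is infinite. So the normal closure of
$t^m$ has infinite index in $G_n$.

\end{document}
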